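\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mv}[1]{{\boldsymbol{\mathrm{#1}}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}

\title{Linear cost approximation of Gaussian Mat\'ern processes\\
with the optimal order of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

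\begin{document}
\maketitle

\begin{abstract}
A Gaussian Mat\'ern process with smoothness $\nu$ on an interval can be
approximated by a sum of $m$ independent Markov processes, which makes the cost
of inference linear in the number of observations. The existing bounds for the
covariance error have the form $\exp(-2\pi\sqrt{\{\alpha\}m})$, where only the
fractional part $\{\alpha\}$ of $\alpha=\nu+1/2$ enters. We determine the best
possible error up to constant factors, for every $\nu>0$ that is not a
half-integer, in every $L_p$ norm, and uniformly in the length of the interval,
which may be infinite. On a fixed interval it is
$m^{-\nu-1/4}\exp(-2\pi\sqrt{\nu m})$ in the supremum norm and
$m^{-\nu}\exp(-2\pi\sqrt{(\nu+1/4)m})$ in the $L_2$ norm. These orders are
attained by a rational Gauss quadrature which keeps the Markov structure of the
existing method. The matching lower bounds hold for all stationary state-space
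models of the same dimension, and non-stationary models can gain at most a power
of $m$. The lower bounds also show that the previously stated $L_2$ rate needs a
correction when $\nu<1/2$.
\end{abstract}

\section{Introduction}

The Mat\'ern family is a standard choice of covariance in spatial statistics and
Gaussian process regression \citep{stein}. On the real line, it is given by
\begin{equation}\label{eq:matern}
\varrho(h)=\frac{\sigma^2}{2^{\nu-1}\Gamma(\nu)}(\kappa|h|)^\nu K_\nu(\kappa|h|),
\qquad h\in\R,
\end{equation}
with variance $\sigma^2$, inverse range $\kappa>0$ and smoothness $\nu>0$. We
write $\alpha=\nu+1/2$.

Working directly with the covariance matrix of $n$ observations takes
$\mathcal O(n^3)$ operations. If $\alpha\in\mathbb N$, the process is a component
of a finite-dimensional Markov process, and the cost can be made linear in $n$
\citep{hartikainen}. For other $\alpha$, one can use a Markov approximation
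\citep{karvonen,loper}. Its cost grows cubically with the dimension of the state,
so it matters how quickly the error can decrease with this dimension.

The work closest to ours is \citet{bms}, which builds on \citet{bsx}. There, the
fractional part of the power in the spectral density is replaced by its best
uniform rational approximation of order $m$. From the theorem of \citet{stahl},
they derive covariance errors $\mathcal O(\exp(-2\pi\sqrt{\{\alpha\}m}))$ on a
bounded interval $I$, stated in $L_2(I\times I)$ for $\alpha>1/2$ and in the
supremum norm for $\alpha>1$. The exponent does not grow with the smoothness, and
it is close to zero when $\alpha$ is slightly above an integer. Recent finite
element work uses the same type of approximation \citep{almeida}.
\citet{jakobsson} instead optimize the coefficients in a weighted norm, but only
obtain a conditional rate.

A related literature concerns approximation by sums of exponentials
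\citep{braess,beylkin}. For the fractional kernel, bounds of the form
$e^{-c\sqrt m}$ have been proved with Gaussian and sinc quadratures
\citep{bayer,corneille}, and \citet{song} uses Hankel ranks to get lower bounds of
this form for power-law memory, with an unspecified $c$. Exact orders are known
for rational approximation of $x^\alpha$ and similar functions in integral norms
\citep{vyacheslavov,andersson}. By Plancherel's theorem, the $L_2$ case of our
problem on the whole line is a problem of that type. We are not aware of exact
orders for the other norms or for bounded intervals.

In this work, we find the exact order of the smallest covariance error in $L_p$
for all $1\le p\le\infty$, all $\alpha\notin\mathbb N$ and all intervals. In the
exponent, $\{\alpha\}$ is replaced by $\nu+1/(2p)$, and we also identify the power
of $m$ and the dependence on the interval. The results are stated in
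Section~\ref{sec:approx}. In Section~\ref{sec:inference}, we show that the optimal
order is compatible with the linear cost algorithms of \citet{bms}, and
Section~\ref{sec:discussion} lists what remains open. The two appendices contain
the proofs.

Several of our tools are classical. Blaschke products with exponentially
clustered zeros go back to \citet{newman}, and the tapering of their density is
explained by \citet{tnw}. We also use rational Gauss quadrature \citep{gautschi},
rational Chebyshev functions \citep{borwein} and the finite rank of the Hankel
operator of an exponential sum \citep{peller}. To get bounds that match up to
constants, we combine these with a saddle point estimate, a logarithmic correction
of the taper, and a test function built from many orthonormal functions at once.

\section{Rational approximation of optimal order}\label{sec:approx}

Assume from now on that $\alpha\notin\mathbb N$, and put $k=\lfloor\alpha\rfloor$
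and $\beta=\{\alpha\}\in(0,1)$. We have
$\varrho(h)=(2\pi)^{-1}\int_\R e^{iwh}f(w)\,dw$, where
\[
f(w)=A\sigma^2\kappa^{-1}(1+\kappa^{-2}w^2)^{-\alpha},\qquad
A=2\sqrt\pi\,\Gamma(\alpha)/\Gamma(\nu).
\]
Our approximations are the covariance functions $\varrho_m$ with spectral
densities
\begin{equation}\label{eq:fm}
f_m(w)=\frac{A\sigma^2\kappa^{-1}}{(1+\kappa^{-2}w^2)^k}
\sum_{i=1}^m\frac{c_i}{1+\kappa^{-2}w^2+b_i},\qquad b_i,c_i>0.
\end{equation}
This is the form used by \citet{bms}, without their constant term. We compare it
with the much larger class
\[
\cE_N=\bigl\{h\mapsto\mv c^\top e^{h\mv F}\mv b:\ \mv F\in\C^{N\times N},\
\mv b,\mv c\in\C^N\bigr\}
\]
of functions of $h\ge0$. It contains the covariance function of every stationary
state-space model of dimension $N$, and in particular $\varrho_m\in\cE_{m+k}$ (see
Proposition~\ref{prop:markov}). Its elements need not be positive definite or
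bounded.

\begin{theorem}\label{thm:main}
Let $1\le p\le\infty$ and $\gamma=2\nu+1/p$. For $T\in(0,\infty]$, define
\begin{equation}\label{eq:eps}
\varepsilon_m=\sigma^2\kappa^{-1/p}
\Bigl(1+\frac{\sqrt m}{\kappa T}\Bigr)^{-\gamma}
m^{1/p-1/4}\,e^{-\pi\sqrt{2\gamma m}}.
\end{equation}
There are positive constants $c$, $C$ and $m_0$, depending only on $\nu$ and $p$,
such that the following hold for all $m\ge m_0$, $\kappa,\sigma>0$ and
$T\in(0,\infty]$.
\begin{enumerate}
\item[(i)] There is an approximation of the form \eqref{eq:fm} with
$\|\varrho-\varrho_m\|_{L_p(0,T)}\le C\varepsilon_m$.
\item[(ii)] Every $g\in\cE_{m+k}$ satisfies
$\|\varrho-g\|_{L_p(0,T)}\ge c\,\varepsilon_m$.
\end{enumerate}
\end{theorem}

For the two norms considered by \citet{bms}, this reads as follows. Here
$r_\alpha(s,t)=\varrho(s-t)$, and $\asymp$ means that the ratio is bounded above
and below by positive constants.

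\begin{corollary}\label{cor:norms}
Fix $\nu,\kappa,\sigma$ and a bounded interval $I$. As $m\to\infty$,
\begin{align*}
\inf_r\|r_\alpha-r\|_{C(I\times I)}&\asymp m^{-\nu-1/4}e^{-2\pi\sqrt{\nu m}},\\
\inf_r\|r_\alpha-r\|_{L_2(I\times I)}&\asymp m^{-\nu}e^{-2\pi\sqrt{(\nu+1/4)m}},
\end{align*}
where the infima are over $r(s,t)=g(|s-t|)$, either with $g=\varrho_m$ of the form
\eqref{eq:fm} or with $g\in\cE_{m+k}$. For $I=\R$, the first order becomes
$m^{-1/4}e^{-2\pi\sqrt{\nu m}}$.
\end{corollary}

If $\alpha>1$, then $\nu=\{\alpha\}+k-1/2>\{\alpha\}$, so both exponents are
strictly larger than the earlier one. For example, when $\nu=1.6$, the number of
terms that guarantees a given uniform accuracy is asymptotically reduced by a
factor $\nu/\{\alpha\}=16$. If $\alpha<1$, no uniform bound was given by
\citet{bms}, and the $L_2$ bound requires a comment.

\begin{remark}\label{rem:correction}
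For $1/2<\alpha<1$, Theorem~1 of \citet{bms} states an $L_2(I\times I)$ error
$\mathcal O(e^{-2\pi\sqrt{\alpha m}})$. Off the diagonal, their covariance is then
a sum of $m$ exponentials in $|s-t|$. By Corollary~\ref{cor:norms}, its error is
at least a constant times $m^{-\nu}e^{-2\pi\sqrt{(\alpha-1/4)m}}$, so the stated
rate cannot hold in this range. The proof uses an estimate of the form
$\|u*v\|_{L_2}\le\|u\|_{L_\infty}\|v\|_{L_2}$, which is false in general. Their
rates for $\alpha>1$ are not affected.
\end{remark}

One may ask whether it helps to give up stationarity. We say that a kernel $r$ on
$I\times I$ is \emph{semiseparable of order $m$} if it is measurable and, for each
$s_0\in I$, there are bounded measurable functions $g_i,\tilde g_i$ such that
$r(s,t)=\sum_{i=1}^mg_i(s)\tilde g_i(t)$ for $s<s_0<t$. Continuous kernels of rank
$m$ have this property. So does a continuous covariance of
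$\mv c(t)^\top\mv X(t)$, where $\mv X$ is any Gaussian Markov process in $\R^m$,
as one sees by conditioning on $\mv X(s_0)$.

\begin{theorem}\label{thm:nonstat}
Let $I$ have length $T<\infty$. There are $c,m_0>0$, depending only on $\nu$ and
$p$, such that every semiseparable kernel $r$ of order $m\ge m_0$ satisfies
\[
\|r_\alpha-r\|_{L_p(I\times I)}\ge c\,T^{1/p}m^{-5/4}\varepsilon_m.
\]
\end{theorem}

We end the section by describing the coefficients in Theorem~\ref{thm:main}(i).
The substitution $t=y(y+2)$ in the formula
$x^{-\beta}=\pi^{-1}\sin(\pi\beta)\int_0^\infty t^{-\beta}(t+x)^{-1}dt$ gives
\begin{equation}\label{eq:mu}
(1+w^2)^{-\beta}=\int_0^\infty\frac{2(y+1)}{(y+1)^2+w^2}\,d\mu(y),\qquad
d\mu(y)=\frac{\sin(\pi\beta)}{\pi}\,\frac{dy}{(y(y+2))^{\beta}}.
\end{equation}
Replacing $\mu$ by $\mu_m=\sum_{i=1}^mv_i\delta_{y_i}$, with $y_i,v_i>0$, yields
\eqref{eq:fm} with $b_i=y_i(y_i+2)$ and $c_i=2(y_i+1)v_i$. We take for $\mu_m$ the
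Gauss rule which is exact for the proper rational functions with denominator
$q^2$, where $q$ is the polynomial of degree $m$ in \eqref{eq:q}. The zeros of $q$
are adapted to $\gamma$, and thus to the full smoothness and to the norm. The
coefficients depend only on $\nu$, $p$, $m$ and $\kappa T$. In particular, the
choice $T=\infty$ gives coefficients that can be kept fixed while $\kappa$ and
$\sigma$ are estimated.

\section{Linear cost inference}\label{sec:inference}

The higher accuracy does not require new algorithms, because of the following
representations.

\begin{proposition}\label{prop:markov}
A centered Gaussian process with spectral density \eqref{eq:fm} can be represented
as a sum of $m$ independent Gaussian Markov processes of order
$\lceil\alpha\rceil$. It can also be represented as a linear functional of a
stationary Gaussian Markov process in $\R^{m+k}$, and $\varrho_m\in\cE_{m+k}$.
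\end{proposition}

The components in the first representation have the same form as those in
\citet[Section~3]{bms}. Their banded precision matrices can therefore be used as
they stand, and sampling, prediction and likelihood evaluation cost at most
$\mathcal O(nm^3\lceil\alpha\rceil^3)$. With the second representation, the Kalman
filter has cost $\mathcal O(n(m+k)^3)$. The uniform bound on $\R$ also tells us
how to choose $m$ in regression.

\begin{proposition}\label{prop:kl}
Let $\varrho_m$ be the approximation in Theorem~\ref{thm:main}(i) for
$p=T=\infty$. Let $P$ and $P_m$ be the laws of $n$ observations at arbitrary
locations in $\R$, with independent $\mathcal N(0,\sigma_e^2)$ noise, under the
centered Gaussian models with covariances $\varrho$ and $\varrho_m$. Then
\[
\mathrm{KL}(P\,\|\,P_m)+\mathrm{KL}(P_m\,\|\,P)\le
C(\sigma/\sigma_e)^4\,n^2m^{-1/2}e^{-4\pi\sqrt{\nu m}},
\]
where $C$ depends only on $\nu$.
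\end{proposition}

Hence, both divergences tend to zero as $n\to\infty$ if
$m\ge(\log n)^2/(4\pi^2\nu)$, regardless of the design.

\section{Discussion}\label{sec:discussion}

We have determined, up to constant factors, how well a Mat\'ern covariance on an
interval can be approximated by a stationary Markov model of a given dimension.
Sums of independent Markov processes already attain this order. Thus, complex
poles, weights of both signs and coupled states can only improve the constant, and
convergence that is geometric in $m$ is impossible in these norms.

Some questions are left open. We have not shown that the smallest error divided by
$\varepsilon_m$ has a limit, which would be the analogue of the theorem of
\citet{stahl}. For non-stationary models, our upper and lower bounds differ by a
factor $m^{5/4}$. Finally, the results are asymptotic in $m$, the constants have
not been optimized, and we have made no numerical comparisons. For the small
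orders used in practice, it is natural to minimize the covariance error over
\eqref{eq:fm} numerically, and Theorem~\ref{thm:main} also gives the order of that
minimum.

\appendix

\section{A Blaschke product and a contour}\label{app:tools}

By scaling, we may assume in the proofs of Theorems~\ref{thm:main}
and~\ref{thm:nonstat} that $\kappa=1$ and $f(w)=(1+w^2)^{-\alpha}$. The letters
$c,C$ denote positive constants that depend only on $\nu$ and $p$ and may change
between occurrences. The same holds for the constants in $\asymp$ and
$\mathcal O(\cdot)$. We let $1/p+1/p'=1$.

Put $\delta=1/p-1/2\in[-1/2,1/2]$ and $x_+=\max(x,0)$, and define
\[
\omega(x)=1+\frac2\pi\bigl(\gamma x_++\delta\log(1+\gamma x_+)\bigr),
\qquad x\in\R.
\]
This function is nondecreasing and Lipschitz, and
\begin{equation}\label{eq:omega}
1\le\omega(x)\asymp1+x_+,\qquad
e^{\pi\omega(x)/2}\asymp e^{\gamma x}\omega(x)^\delta\quad\text{for }x\ge0.
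\end{equation}
Given an integer $\ell\ge2$ and a number $a\ge1$, set
\[
R=ae^\ell,\qquad W(x)=\frac1{2\pi}\int_0^x\omega(v)\,dv,\qquad
J=J(\ell)=\lfloor W(\ell)\rfloor.
\]
For $j=1,\dots,J$, define $x_j$ by $W(x_j)=j$, and let $a_j=Re^{-x_j}\in[a,R)$.
Note that $J(\ell+1)-J(\ell)=\mathcal O(\ell)$.

\begin{lemma}\label{lem:count}
If $m=J+\mathcal O(\ell)$, $a\asymp1+\ell/T$ and $m$ is large, then
$\ell\asymp\sqrt m$ and $\ell^{1/p}R^{-\gamma}\asymp\varepsilon_m$.
\end{lemma}

\begin{proof}
Integrating $\omega$ gives
$2\pi^2\gamma m=(\gamma\ell+\delta\log\ell)^2+\mathcal O(\ell)$, so
$\pi\sqrt{2\gamma m}=\gamma\ell+\delta\log\ell+\mathcal O(1)$. Therefore,
$\ell^{1/p}R^{-\gamma}\asymp a^{-\gamma}\ell^{2/p-1/2}e^{-\pi\sqrt{2\gamma m}}$.
\end{proof}

For $z\ne0$, we always write $\theta=|\arg z|\in[0,\pi]$ and $x=\log(R/|z|)$. For
$z\notin[0,\infty)$, let $\xi=\sqrt{-z}$ be the root with
$\Re\xi=|z|^{1/2}\sin(\theta/2)>0$, and define
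\[
B_s(z)=\frac{\sqrt s-\xi}{\sqrt s+\xi}\quad(s>0),\qquad
B(z)=\prod_{j=1}^JB_{a_j}(z).
\]
These functions have modulus less than one, and their boundary values on
$[0,\infty)$ have modulus one. A direct computation shows that
\begin{equation}\label{eq:G}
-\log|B_s(z)|=G_\theta\Bigl(\log\frac s{|z|}\Bigr),\qquad
G_\theta(v)=\artanh\frac{\sin(\theta/2)}{\cosh(v/2)}\ge\frac\theta\pi e^{-|v|/2}.
\end{equation}
In particular, $|B_s(z)|$ decreases with $\theta$ when $|z|$ is fixed.

\begin{lemma}\label{lem:B}
\begin{enumerate}
\item[(a)] If $0<\theta\le5\pi/6$, then
$|B(z)|^2\asymp e^{-\theta\omega(x)+\Delta(z)}$, where
\[
\Delta(z)\ge c\,\theta\ell\min\{1,(a/|z|)^{1/2}\},\qquad\text{and}\qquad
\Delta(z)\le C\ell(a/|z|)^{1/2}\ \text{ if }|z|\ge a.
\]
\item[(b)] If $\theta>0$ and $|z+a_j|\ge|z|/2$ for all $j$, then
$|B(z)|^{-2}\le e^{C\omega(x)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number of points $x_j$ in a subinterval of $[0,\ell]$ differs by at most one
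from the integral of $\omega/(2\pi)$ over it. Let $G\ge0$ be even and decreasing
in $|v|$. Integrating over the level sets of $G$, we get
\begin{equation}\label{eq:disc}
\Bigl|\sum_{j=1}^JG(x_j-x)-\frac1{2\pi}\int_0^\ell G(v-x)\omega(v)\,dv\Bigr|
\le G(0).
\end{equation}

(a) For $\theta\le5\pi/6$, we have $G_\theta(v)\le Ce^{-|v|/2}$. Also,
$\int_\R G_\theta(v)\,dv=\pi\theta$, because the substitution $y=\sinh(v/2)$ turns
the derivative of the integral with respect to $\theta$ into
$\int_\R\cos(\theta/2)(y^2+\cos^2(\theta/2))^{-1}dy=\pi$. Since $\omega$ is
Lipschitz and equals one on $(-\infty,0]$, it follows from \eqref{eq:G} and
\eqref{eq:disc} that
\[
-\log|B(z)|^2=\frac1\pi\int_{-\infty}^\ell G_\theta(v-x)\omega(v)\,dv+\mathcal O(1)
=\theta\omega(x)-\Delta(z)+\mathcal O(1),
\]
where $\Delta(z)=\pi^{-1}\int_\ell^\infty G_\theta(v-x)\omega(v)\,dv$. The bounds
for $\Delta$ follow from the two exponential bounds for $G_\theta$, from
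$\omega(v)\asymp v$ for $v\ge\ell$, and from $e^{x-\ell}=a/|z|$.

(b) The assumption gives $|z|+a_j\le5|z+a_j|$, so
$|B_{a_j}(z)|^{-1}=|\sqrt{a_j}+\xi|^2/|a_j+z|\le10$. The argument of $\artanh$ in
\eqref{eq:G} is thus bounded away from one, and
$G_\theta(x_j-x)\le Ce^{-|x_j-x|/2}$. Now apply \eqref{eq:disc} to
$G(v)=e^{-|v|/2}$.
\end{proof}

For $\lambda>0$, we use the contour
\[
\cC_\lambda=\{\lambda(\tau-1\pm i\tau):\tau\ge0\}
\]
and its reflection $-\cC_\lambda$, both parametrized by $\tau$. We have
$\theta>\pi/4$ on $\cC_\lambda$ and $\theta<3\pi/4$ on $-\cC_\lambda$. On both,
$|z|\ge\lambda/\sqrt2$ and $|z|\asymp\lambda(1+\tau)$. Define
\[
\Phi(\tau)=\tau-1+\min\{\arg(\tau-1+i\tau),\,5\pi/6\}-\pi/2.
\]
For $h\ge1/R$, the equation $h\lambda=\omega(\log(R/\lambda))$ has a unique
solution $\lambda_h\in(0,R]$, which decreases with $h$. Put
$\omega_h=h\lambda_h\ge1$.

\begin{lemma}\label{lem:saddle}
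Let $h\ge1/R$.
\begin{enumerate}
\item[(a)] $\lambda_h^{2\nu}\omega_h^{1/2}e^{\pi\omega_h/2}\asymp R^\gamma h^{1/p}$.
\item[(b)] $|\omega(x)-\omega_h|\le C\log(2+\tau)$ on $\pm\cC_{\lambda_h}$.
\item[(c)] $\Phi(\tau)\ge c(\tau-1)^2/(1+\tau)$. Consequently, for each fixed $M$,
\[
\int_0^\infty(1+\tau)^Me^{-\omega_h\Phi(\tau)/4}\,d\tau\le C_M\,\omega_h^{-1/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:omega}, the left side of (a) is comparable to
$\lambda_h^{2\nu}(R/\lambda_h)^\gamma\omega_h^{1/p}=R^\gamma h^{1/p}$. Part (b)
holds because $\omega$ is Lipschitz. For (c), the function
$\tau-1+\arg(\tau-1+i\tau)-\pi/2$ vanishes at $\tau=1$ and has derivative
$2\tau(\tau-1)/((\tau-1)^2+\tau^2)$. It is therefore positive for $\tau\neq 1$,
has a nondegenerate minimum at $\tau=1$, and grows linearly. Where the argument
exceeds $5\pi/6$, we have $\tau<1$ and $\Phi\ge\pi/3-1>0$. This proves the lower
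bound for $\Phi$, and the integral is estimated by splitting it at $\tau=2$.
\end{proof}

\section{Collected proofs}\label{app:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
\emph{Step 1: the quadrature.} Let $K$ be a large integer, chosen below in terms
of $\nu$ and $p$. Take the largest $\ell$ with $J+(K+1)\ell+k+1\le m$, and put
$a=1+\ell/T$. Then Lemma~\ref{lem:count} applies, and it is enough to bound the
error by $C\ell^{1/p}R^{-\gamma}$. Define the monic polynomial
\begin{equation}\label{eq:q}
q(y)=(y+2)^k(y+a)^{m-J-\ell-k-1}\prod_{j=1}^J(y+a_j)\prod_{i=0}^\ell(y+ae^i)
\end{equation}
of degree $m$, and let $\cQ=\{P/q^2:\deg P\le2m-1\}$. Since
$\int(1+y)^{-1}d\mu<\infty$, the measure $q^{-2}d\mu$ has finite moments up to
order $2m-1$. Its $m$-point Gauss rule has positive nodes $y_i$ and positive
weights. Multiplying the weights by $q(y_i)^2$, we get a positive measure
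$\mu_m=\sum_iv_i\delta_{y_i}$ such that $\eta=\mu-\mu_m$ annihilates $\cQ$. Let
$\varrho_m$ be the corresponding covariance, as described after \eqref{eq:mu}, and
put $E=\varrho-\varrho_m$.

Set $\tilde B=B\,B_a^{K\ell}$. For $K$ large, Lemma~\ref{lem:B}(a) and
\eqref{eq:G} give
\begin{equation}\label{eq:Bt}
|\tilde B(z)|^2\le Ce^{-\min\{\theta,5\pi/6\}\omega(x)},\qquad
|z|\ge a,\ \theta\ge\pi/4.
\end{equation}
Indeed, $|B_a|^{2K\ell}\le\exp(-\frac12K\ell(a/|z|)^{1/2})\le e^{-\Delta}$ if
$\theta\le5\pi/6$, and larger $\theta$ are covered by monotonicity.

\emph{Step 2: the Cauchy transform of $\eta$.} Let
\[
D(z)=\int\frac{d\eta(y)}{y-z},\qquad F(z)=\frac{D(z)}{(-z(z+2))^k}.
\]
As $(y+2)^{-j}\in\cQ$ for $1\le j\le k$, the function $D$ has a zero of order at
least $k$ at $-2$. So $F$ is analytic in $\C\setminus[0,\infty)$. For
$\theta\ge\pi/4$ and $y\ge0$, we have $|y-z|\ge c(y+|z|)$, and hence $F(z)\to0$
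uniformly in this sector as $|z|\to\infty$. We claim that
\begin{equation}\label{eq:F}
|F(z)|\le C|z|^{-2k}\min\{|z|,R\}^{-2\beta}|\tilde B(z)|^2,\qquad
|z|\ge a/4,\ \theta\ge\pi/4.
\end{equation}
By continuity, we may assume that $z$ is not real. The function
$U=(\tilde B^2+\tilde B^{-2})/2$ is even in $\xi$. It is thus a rational function
of $z$, with denominator $(z+a)^{2K\ell}\prod_j(z+a_j)^2$, and $|U|\le1$ on
$[0,\infty)$. Since $|\tilde B|^{-2}\le2|U|+1$, one of the two choices $U_0=U$ and
$U_0\equiv1$ satisfies $|U_0(z)|\ge|\tilde B(z)|^{-2}/3$ at the given point $z$.
Let $d$ be the largest of the numbers $a,ae,\dots,ae^\ell$ that does not exceed
$4|z|$, so that $d\ge\min\{|z|,R\}$, and put
\[
\chi(y)=U_0(y)\,\frac y{y+d}\Bigl(\frac y{y+2}\Bigr)^k.
\]
Then $\chi=P/q^2$ with $\deg P\le2m$, so the function
$y\mapsto(\chi(y)-\chi(z))/(y-z)$ belongs to $\cQ$. So does $y/(y+d)^2$. Using
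also that $d\mu\le y^{-2\beta}dy$, we obtain
\[
|\chi(z)D(z)|=\Bigl|\int\frac{\chi(y)}{y-z}\,d\eta(y)\Bigr|
\le C\int\frac{y\,d(\mu+\mu_m)}{(y+d)^2}
=2C\int\frac{y\,d\mu}{(y+d)^2}\le C'd^{-2\beta}.
\]
Since $|\chi(z)|\ge|\tilde B(z)|^{-2}|z/(z+2)|^k/15$, this proves \eqref{eq:F}.

\emph{Step 3: a contour integral for the error.} By \eqref{eq:mu},
\[
f(w)-f_m(w)=F(-1-iw)+F(-1+iw).
\]
We invert the Fourier transform at $h>0$ and use Jordan's lemma. The second term
contributes zero, as we can close the contour in $\Re z\le-1$. For the first term,
the line $\Re z=-1$ can be moved to $\cC_\lambda$ for any $\lambda>0$. Thus,
\begin{equation}\label{eq:E}
|E(h)|\le\frac1{2\pi}\int_{\cC_\lambda}e^{-h-h\Re z}|F(z)|\,|dz|.
\end{equation}
Let $H=\omega(\ell-1)/(ea)$, so that $\lambda_H=ea$. We consider three ranges of
$h$.

\emph{Step 4: $1/R\le h\le H$.} Take $\lambda=\lambda_h\in[ea,R]$. By
\eqref{eq:Bt}, \eqref{eq:F} and Lemma~\ref{lem:saddle}(b), the integrand in
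\eqref{eq:E} is at most
$C\lambda^{-2\alpha}(1+\tau)^Ce^{-\omega_h(\pi/2+\Phi(\tau))}$. Parts (c) and (a)
of the same lemma give
\begin{equation}\label{eq:mid}
|E(h)|\le C\lambda^{-2\nu}\omega_h^{-1/2}e^{-\pi\omega_h/2}
\le CR^{-\gamma}h^{-1/p}.
\end{equation}
Since $\log(RH)\le C\ell$, the $L_p$ norm over this range is at most
$C\ell^{1/p}R^{-\gamma}$.

\emph{Step 5: $0<h<1/R$.} We show that $|E(h)|\le CR^{-2\nu}$, so that this range
contributes at most $CR^{-\gamma}$. If $k\ge1$, this follows from \eqref{eq:F} and
\eqref{eq:E} with $\lambda=R$, because then $e^{-h\Re z}\le e$ and
$\int_{\cC_R}|z|^{-2k}|dz|\le CR^{1-2k}$. If $k=0$, then $\beta=\alpha>1/2$ and
$e^hE(h)=\int e^{-hy}d\eta(y)$. With $\pi_m(y)=\prod_i(y-y_i)$, we have
$y/(y+R)-\pi_m^2/q^2\in\cQ$, and therefore
$\int y(y+R)^{-1}d\eta=\int\pi_m^2q^{-2}d\mu\ge0$. As
$|e^{-hy}-e^{-y/R}|\le2y/(y+R)$, we get
\[
|e^hE(h)-e^{1/R}E(1/R)|\le4\int\frac{y\,d\mu}{y+R}\le CR^{1-2\beta}=CR^{-2\nu},
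\]
and $|E(1/R)|\le CR^{-2\nu}$ by \eqref{eq:mid}.

\emph{Step 6: $H<h<T$.} Take $\lambda=a/2$. Then $h\lambda\ge c_1\ell$ and
$h\lambda-h\le(\ell-h)/2$. On $\cC_\lambda$, we thus have
\[
e^{-h-h\Re z}\le e^{(\ell-h)/2-c_1\ell\tau},\qquad
|\tilde B|^2\le|B_a|^{2K\ell}\le e^{-c_2K\ell(1+\tau)^{-1/2}},
\]
where we used \eqref{eq:G}, and where $c_1,c_2>0$ do not depend on $K$. Fix $K$ so
large that \eqref{eq:Bt} holds and $c_1\tau/2+c_2K(1+\tau)^{-1/2}\ge\gamma+1/2$
for all $\tau\ge0$. Then \eqref{eq:F} and \eqref{eq:E} give
$|E(h)|\le Ca^{-2\nu}e^{-\gamma\ell}e^{-h/2}$. Since $\min\{1,T\}\le2\ell/a$, the
$L_p(0,T)$ norm of this bound is at most
$Ca^{-2\nu}e^{-\gamma\ell}(\ell/a)^{1/p}=C\ell^{1/p}R^{-\gamma}$.
\end{proof}

For the lower bounds, we need a space of test functions. Write
$\hat\phi(z)=\int_0^\infty e^{-zt}\phi(t)\,dt$, and let $V$ consist of the complex
linear combinations $\phi$ of $e^{-a_1t},\dots,e^{-a_Jt}$, $t\ge0$, such that
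$\int_0^\infty t^j\phi(t)\,dt=0$ for $0\le j\le k$. Then $\dim V\ge J-k-1$. For
$\phi\in V$, the transform $\hat\phi$ is rational, and it vanishes at infinity and
to order $k+1$ at zero. We equip $V$ with the Hilbert norm
\[
\|\phi\|_*^2=\int_0^\infty|\hat\phi(y)|^2(y(y+2))^{-\alpha}\,dy.
\]
The point of the next lemma is that its bounds do not depend on the number of
functions.

\begin{lemma}\label{lem:eval}
Let $\phi_1,\phi_2,\dots$ be orthonormal in $V$, let
$S(z)=\sum_i|\hat\phi_i(z)|^2$, and let $|z|\ge2$.
\begin{enumerate}
\item[(a)] If $\theta\le5\pi/6$, then
$S(z)\le C|z|^{2\nu}\exp\bigl(\max\{\theta,\pi/6\}\omega(x)
-\Delta(z)1_{[\theta\ge\pi/4]}\bigr)$.
\item[(b)] If $|z+a_j|\ge|z|/2$ for all $j$, then
$S(z)\le C|z|^{2\nu}e^{C\omega(x)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\phi\in V$, consider
\[
\Psi(\xi)=\hat\phi(-\xi^2)\,B(-\xi^2)\,\xi^{1/2-\alpha}(\sqrt2+\xi)^{-\alpha},
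\qquad\Re\xi>0.
\]
The zeros of $B$ cancel the poles of $\hat\phi$. Moreover, $\Psi$ is continuous up
to the imaginary axis and is $\mathcal O(|\xi|^{-2})$ at infinity. So $\Psi$
belongs to the Hardy space $H^2$ of the right half-plane. The substitution $y=v^2$
shows that $\int_\R|\Psi(iv)|^2dv=\|\phi\|_*^2$, and Cauchy's formula gives
$|\Psi(\xi)|^2\le\|\phi\|_*^2/(4\pi\Re\xi)$. By Bessel's inequality, $S(z)$ is at
most the squared norm of the functional $\phi\mapsto\hat\phi(z)$ on $V$. Hence,
\begin{equation}\label{eq:S}
S(z)\le\frac{C|z|^{2\nu}}{\theta|B(z)|^2},\qquad|z|\ge1,\ \theta>0.
\end{equation}
Together with Lemma~\ref{lem:B}, this proves both claims when $\theta\ge1/4$.

If $\theta<1/4$, put $y=|z|$, so that $|z-y|\le y/4$. On the circle $|z'-y|=y/2$,
we have $|z'|\ge1$, $|\arg z'|\le\pi/6$ and $|(z'-y)^2-y^2/4|=y|\Im z'|$. By
\eqref{eq:S} and Lemma~\ref{lem:B}(a), the subharmonic function
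$S(z')|(z'-y)^2-y^2/4|$ is at most $Cy^{2\nu+2}e^{\pi\omega(x)/6}$ on this circle.
The maximum principle gives $S(z)\le Cy^{2\nu}e^{\pi\omega(x)/6}$.
\end{proof}

\begin{lemma}\label{lem:test}
There are constants $L\ge1$ and $a_0\ge\max\{8,2L\}$, depending only on $\nu$ and
$p$, with the following properties. Let $a=a_0(1+\ell/T)$ and
$H=L\ell/a\le T/2$, and write $\phi^0=\phi\,1_{[0,H/2]}$.
\begin{enumerate}
\item[(a)] If $\phi\in V$, $\|\phi\|_*=1$ and $\int t^j\phi^0(t)\,dt=0$ for
$0\le j\le k$, then
\[
(-1)^k\iint\varrho(t+t')e^{t+t'}\phi^0(t)\overline{\phi^0(t')}\,dt\,dt'
\ge\frac{\sin(\pi\beta)}{4\pi}.
\]
\item[(b)] If $\phi_1,\dots,\phi_\ell$ are orthonormal in $V$ and
$\psi^0=\sum_i\phi_i^0*\overline{\phi_i^0}$, then
\[
\|e^h\psi^0(h)\|_{L_{p'}(0,H)}\le CR^\gamma\ell^{1/p'}.
\]
\item[(c)] If $\phi\in V$ and $\|\phi\|_*=1$, then
$e^t|\phi^0(t)|\le C\ell^{1/4}R^{\gamma/2}(t+1/R)^{-1+1/(2p)}$.
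\end{enumerate}
\end{lemma}

\begin{proof}
We first fix $L$, using only that $a\ge8$, and then $a_0$. Let $\|\phi\|_*=1$. We
have $\phi(t)=(2\pi i)^{-1}\oint e^{tz}\hat\phi(z)\,dz$ along the boundary of
$\{|z|\le2R,\ \Re z\le-a/2\}$. Lemma~\ref{lem:eval}(b) applies there, with
$\omega(x)\le C\ell$. Therefore,
\begin{equation}\label{eq:tail}
|\phi(t)|\le a^{\nu+1}e^{C_1\ell-at/2},\qquad t\ge0,
\end{equation}
where $C_1$ is independent of $L$ and $a_0$.

(a) The moments of order at most $k$ of $\phi^1=\phi-\phi^0$ vanish. By
\eqref{eq:tail},
\[
|\widehat{\phi^1}(y)|
\le\min_{j\in\{0,k+1\}}\int(yt)^j|\phi^1(t)|\,dt
\le Ca^\nu e^{(C_1-L/8)\ell}\min\{1,(y/a)^{k+1}\},\qquad y>0.
\]
Since $(y(y+2))^{-\alpha}\le y^{-2\alpha}$ and $1/2<\alpha<k+1$, we get
$\|\phi^1\|_*\le Ce^{(C_1-L/8)\ell}$. So $\|\phi^0\|_*\ge1/2$ if $L$ is large.

By \eqref{eq:mu}, $\varrho=\int\varrho^{(y)}d\mu(y)$, where $\varrho^{(y)}$ has
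spectral density $2(y+1)(1+w^2)^{-k}((y+1)^2+w^2)^{-1}$. Being a convolution of
two-sided exponentials, $\varrho^{(y)}$ is nonnegative, which justifies the use of
Fubini's theorem below. By the residue theorem,
$e^h\varrho^{(y)}(h)-(-y(y+2))^{-k}e^{-hy}$ is a polynomial in $h\ge0$ of degree
less than $k$ (and zero if $k=0$). This polynomial does not contribute, because of
the vanishing moments. The left side in (a) is thus equal to
\[
\int|\widehat{\phi^0}(y)|^2(y(y+2))^{-k}\,d\mu(y)
=\frac{\sin(\pi\beta)}\pi\|\phi^0\|_*^2.
\]

(b) Let $\psi=\sum_i\phi_i*\overline{\phi_i}$. Then $\psi=\psi^0$ on $[0,H/2]$.
For $h>H/2$, we have $ah>L\ell/2$, and \eqref{eq:tail} gives
\[
e^h|\psi(h)-\psi^0(h)|\le\ell h\,a^{2\nu+2}e^{2C_1\ell+h-ah/2}
\le a^{2\nu+1}e^{-ah/8}
\]
if $L$ is large. We now fix $L$. The last bound has $L_{p'}$ norm at most
$Ca^\gamma\le CR^\gamma$. Since $\log(RH)\le C\ell$, it remains to prove that
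\begin{equation}\label{eq:psi}
e^h|\psi(h)|\le CR^\gamma(h+1/R)^{-1/p'},\qquad0\le h\le H.
\end{equation}
The transform $\hat\psi$ is rational with poles among the points $-a_j$, and
$|\hat\psi(z)|^2\le S(z)S(\bar z)$. All our bounds for $S$ are invariant under
conjugation, so they also hold for $|\hat\psi|$. If $h\le1/R$, we invert the
Laplace transform along the circle $|z|=2R$, where $\omega(x)=1$.
Lemma~\ref{lem:eval}(b) gives $|\psi(h)|\le CR^{2\nu+1}$, which is \eqref{eq:psi}
in this range.

Next, let $1/R\le h\le H$ and $\lambda=\lambda_h$. If $\lambda\le a$, then
$\omega_h\ge\omega(\ell)\ge c\ell$ and $\lambda=\omega_h/h\ge ca/L$. So, in all
cases, $\lambda\ge ca$ and $\omega_h\le C\ell$, with constants independent of
$a_0$. We claim that if $a_0$ is large, then $|z|\ge2$ and
\begin{equation}\label{eq:absorb}
h\le\tfrac12\omega_h\Phi(\tau)+\Delta(z)1_{[\theta\ge\pi/4]}
\qquad\text{on }-\cC_\lambda.
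\end{equation}
If $|\tau-1|\ge1/2$, this holds because $\Phi(\tau)\ge c$ and
$h=\omega_h/\lambda\le C\omega_h/a_0$. If $|\tau-1|\le1/2$, then $\theta\ge\pi/4$
and $|z|\le2\lambda$. Lemma~\ref{lem:B}(a) gives
$\Delta(z)\ge c\ell\min\{1,a/\lambda\}$, whereas
\[
h\le\min\{L\ell/a,\,C\ell/\lambda\}\le C'a_0^{-1}\ell\min\{1,a/\lambda\}.
\]
This proves the claim, and we fix $a_0$.

On $-\cC_\lambda$, we have
$h\Re z+\max\{\theta,\pi/6\}\omega_h=\omega_h(\pi/2-\Phi(\tau))$. Combining
Lemma~\ref{lem:eval}(a), Lemma~\ref{lem:saddle}(b) and \eqref{eq:absorb}, we obtain
\begin{equation}\label{eq:dual}
e^{h+h\Re z}S(z)\le C\lambda^{2\nu}(1+\tau)^C
e^{\pi\omega_h/2-\omega_h\Phi(\tau)/2}.
\end{equation}
The poles lie to the left of $-\cC_\lambda$, so we can invert the Laplace
transform along this contour. By Lemma~\ref{lem:saddle}(c) and (a),
\[
e^h|\psi(h)|\le C\lambda^{2\nu+1}\omega_h^{-1/2}e^{\pi\omega_h/2}
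\le CR^\gamma h^{1/p-1},
\]
which completes the proof of \eqref{eq:psi}.

(c) Put $h=2t$ and use the same contours, with $S=|\hat\phi|^2$. For $h\le1/R$, we
get $|\phi(t)|\le CR^{\nu+1}$. For $1/R\le h\le H$, the square root of
\eqref{eq:dual} gives
\[
e^t|\phi(t)|\le C\lambda^{\nu+1}\omega_h^{-1/2}e^{\pi\omega_h/4}
\le C\omega_h^{1/4}R^{\gamma/2}h^{-1+1/(2p)}.
\]
As $\omega_h\le C\ell$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Take the smallest $\ell\ge2$ with $J\ge m+3k+2+\ell$, and let $a$ and $H$ be as in
Lemma~\ref{lem:test}. Then Lemma~\ref{lem:count} applies. If
$g(h)=\mv c^\top e^{h\mv F}\mv b\in\cE_{m+k}$, then
$g(t+t')=\sum_{j=1}^{m+k}g_j(t)\tilde g_j(t')$, where $g_j(t)$ and
$\tilde g_j(t')$ are the entries of $\mv c^\top e^{t\mv F}$ and
$e^{t'\mv F}\mv b$. Consider the $m+2k+1$ linear conditions
\begin{equation}\label{eq:cond}
\int e^tg_j(t)\phi^0(t)\,dt=0\quad(1\le j\le m+k),\qquad
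\int t^j\phi^0(t)\,dt=0\quad(0\le j\le k).
\end{equation}
They define a subspace of $V$ of dimension at least $\ell$. Choose orthonormal
$\phi_1,\dots,\phi_\ell$ in this subspace, and form $\psi^0$ as in
Lemma~\ref{lem:test}(b). It is supported in $[0,H]\subset[0,T]$, and
$\int g(h)e^h\psi^0(h)\,dh=0$. By Lemma~\ref{lem:test}(a), H\"older's inequality
and Lemma~\ref{lem:test}(b),
\[
\frac{\sin(\pi\beta)}{4\pi}\,\ell
\le\Bigl|\int_0^H(\varrho-g)(h)\,e^h\psi^0(h)\,dh\Bigr|
\le CR^\gamma\ell^{1/p'}\|\varrho-g\|_{L_p(0,T)}.
\]
Hence, $\|\varrho-g\|_{L_p(0,T)}\ge c\,\ell^{1/p}R^{-\gamma}\asymp\varepsilon_m$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:norms}]
Let $T$ be the length of $I$. The statements for the supremum norm are
Theorem~\ref{thm:main} with $p=\infty$. For the $L_2$ norm, note that
\[
\|r_\alpha-r\|_{L_2(I\times I)}^2=2\int_0^T(T-h)|\varrho(h)-g(h)|^2\,dh
\]
lies between $T\|\varrho-g\|_{L_2(0,T/2)}^2$ and $2T\|\varrho-g\|_{L_2(0,T)}^2$,
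and apply the theorem with $p=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonstat}]
Let $I=[0,T]$, and choose $\ell$, $a$ and $H$ as in the proof of
Theorem~\ref{thm:main}(ii). Put
\[
M(t)=\ell^{1/4}R^{\gamma/2}(t+1/R)^{-1+1/(2p)}1_{[0,H/2]}(t).
\]
For $s_0\in[T/4,3T/4]$ and $0<t,t'\le H/2$, the function $r(s_0-t,s_0+t')$ is a
sum of $m$ products of a function of $t$ and a function of $t'$. So we can choose
$\phi\in V$ of norm one that satisfies the corresponding conditions
\eqref{eq:cond}. Lemma~\ref{lem:test}(a) and (c) give
\[
c\le\iint|(r_\alpha-r)(s_0-t,s_0+t')|\,M(t)M(t')\,dt\,dt'.
\]
Integrating over $s_0$ and using H\"older's inequality, we get
\[
\frac{cT}2\le\iint_{0\le s<s'\le T}|(r_\alpha-r)(s,s')|\,(M*M)(s'-s)\,ds\,ds'
\le T^{1/p'}\|M*M\|_{L_{p'}}\|r_\alpha-r\|_{L_p(I\times I)}.
\]
The convolution is supported in $[0,H]$, where
\[
(M*M)(h)\le2M(h/2)\int_0^{h/2}M(t)\,dt\le C\ell^{3/2}R^\gamma(h+1/R)^{-1/p'},
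\]
because $\log(1+RH)\le C\ell$. Thus,
$\|M*M\|_{L_{p'}}\le C\ell^{5/2-1/p}R^\gamma$, and Lemma~\ref{lem:count} concludes
the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:markov}]
Let $X_1,\dots,X_m$ be independent stationary Ornstein--Uhlenbeck processes,
\[
dX_i=-\kappa\sqrt{1+b_i}\,X_i\,dt+(A\sigma^2\kappa c_i)^{1/2}\,dW_i.
\]
The stationary solution of $(1+\kappa^{-1}\partial_t)^ku_i=X_i$ has the $i$th term
of \eqref{eq:fm} as its spectral density, and $(u_i,u_i',\dots,u_i^{(k)})$ is a
Markov process. This gives the first representation. For the second, let
$Y_0=\sum_iX_i$, and let $Y_j$ be the stationary solution of
$Y_j'=\kappa(Y_{j-1}-Y_j)$ for $1\le j\le k$. Then $Y_k=\sum_iu_i$ is a linear
functional $\mv c^\top\mv Z$ of $\mv Z=(X_1,\dots,X_m,Y_1,\dots,Y_k)^\top$, which
solves a linear stochastic differential equation with a constant drift matrix
$\mv F$. Therefore, $\varrho_m(h)=\mv c^\top e^{h\mv F}\Cov(\mv Z(0))\mv c$ for
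$h\ge0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:kl}]
Let $\mv\Sigma$ and $\mv\Sigma_m$ be the covariance matrices of the observations,
and let $\mv D=\mv\Sigma-\mv\Sigma_m$. The eigenvalues of $\mv\Sigma$ and
$\mv\Sigma_m$ are at least $\sigma_e^2$. The sum of the two divergences is
\[
\tfrac12\tr(\mv\Sigma_m^{-1}\mv D\,\mv\Sigma^{-1}\mv D)
\le\tfrac12\sigma_e^{-4}\sum_{i,j}\mv D_{ij}^2
\le\tfrac12\sigma_e^{-4}n^2\|\varrho-\varrho_m\|_{L_\infty(0,\infty)}^2,
\]
and the result follows from Theorem~\ref{thm:main}(i).
\end{proof}

\end{document}
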